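# Wires induce exactly three λ-theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakayori and Sangiorgi encode the untyped λ-calculus in the internal π-calculus, parametrically in processes called *wires*. They show that three particular wires induce Lévy–Longo tree equality, Böhm tree equality and the theory $\mathcal H^*$. They ask what other wires yield, and whether their results extend to preorders. We prove that *every* wire is fully abstract for one of these three theories, and we give a criterion that determines which. The theorem holds under weaker axioms than theirs, and we construct infinitely many inequivalent wires satisfying the weaker axioms. We also determine the trace preorders induced by their three wires.

## 1. Previous results and what is new

Write $\mathcal L$, $\mathcal B$ and $\mathcal H^*$ for equality of Lévy–Longo trees, of Böhm trees, and of Böhm trees up to infinite η-expansion.

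Milner's call-by-name encoding [Mil] induces $\mathcal L$ [San00]. Boudol and Laneve [BL] related its testing preorder to the lazy Plotkin–Scott–Engeler order. Sangiorgi and Xu [SX] gave sufficient conditions for an encoding to induce $\mathcal L$ or $\mathcal B$.

The strongest previous result on the encoding studied here is due to Sakayori and Sangiorgi [SS]. It has two parts:

* Every wire satisfying their axioms induces *some* λ-theory.
* Three particular wires, called O-I, I-O and P, induce $\mathcal L$, $\mathcal B$ and $\mathcal H^*$ respectively.

Other wires and preorders are left open in [SS, §9]. The later paper [SSCC] uses wires to obtain a βη-sound encoding of the *simply typed* λ-calculus in a different process calculus. I know of no earlier answer to either question.

This paper proves three theorems, stated precisely in §2.4.

* **Theorem A** extends full abstraction from three wires to all wires. The three full abstraction theorems of [SS] are special cases, and no fourth theory can occur.
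* **Theorem B** gives inequational full abstraction for the three wires of [SS].
* **Theorem C** constructs infinitely many pairwise inequivalent wires covered by Theorem A.

Theorem A does not assume that wires are deterministic, confluent or free of divergence.

## 2. Definitions and statements

### 2.1 Processes

We use the internal π-calculus [San96] as in [SS]:

$$P ::= 0 \;\big|\; a(\tilde b).P \;\big|\; \bar a(\tilde b).P \;\big|\; \nu a\,P \;\big|\; (P\mid P) \;\big|\; !a(\tilde b).P \;\big|\; K\langle\tilde a\rangle .$$

Here $K$ ranges over recursively defined constants. Both prefixes bind $\tilde b$, and a communication between $a(\tilde b).P$ and $\bar a(\tilde b).Q$ yields $\nu\tilde b(P\mid Q)$. *Location names* $p,q,r,s$ carry a variable name and a location name. *Variable names* $x,y,z,w,t$ carry a location name. Bound names are always chosen fresh.

Write $P\overset{\sigma}{\Longrightarrow}Q$ if a finite run from $P$ to $Q$ has $\sigma$ as its sequence of visible actions. Then $\sigma$ is a *trace* of $P$. A process is *dead* if its only trace is empty. We write $\equiv$ for structural congruence, $\approx$ for weak bisimilarity, $\sqsubseteq$ for trace inclusion and $\simeq$ for trace equivalence.

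We use the following standard facts [San96, SW; SS, §2].

* **(F1)** The relations ${\approx}\subseteq{\simeq}\subseteq{\sqsubseteq}$ are preserved by contexts and by injective renamings.
* **(F2)** $\nu a(a(\tilde b).P\mid\bar a(\tilde b).Q)\approx\nu\tilde b(P\mid Q)$ if $a$ is not free in $P,Q$.
* **(F3)** (Replication laws.) Suppose $x$ is restricted and, apart from the prefix of a server $!x(p).P$, is used only for output. Up to $\approx$, the server distributes over parallel composition, moves under prefixes with other subjects, and can be discarded if unused. Also $\nu x(\bar x(p).Q\mid !x(p).P)\approx\nu x,p\,(Q\mid P\mid !x(p).P)$.
* **(F4)** If an unguarded, unreplicated prefix fires as a visible action during a run, it can instead be fired first, with the same final state. This holds because there is no choice operator.
* **(F5)** If $Q$ begins with a possibly replicated prefix on $a$, and the subject of $\pi$ is not $a$, then $\nu a(\pi.P\mid Q)\approx\pi.\nu a(P\mid Q)$.

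### 2.2 Wires and the encoding

Suppose we are given a process $a\leadsto b$ for each of the two sorts, parametric in $a,b$. As in [SS], define the *permeable prefixes*

$$\begin{aligned}
p(x,q){:}P&=\nu x,q\,\big(p(x',q').(x\leadsto x'\mid q'\leadsto q)\mid P\big),\\
\bar p(x,q){:}P&=\nu x,q\,\big(\bar p(x',q').(x'\leadsto x\mid q\leadsto q')\mid P\big),\\
\bar x(q){:}P&=\nu q\,\big(\bar x(q').(q\leadsto q')\mid P\big).
\end{aligned}$$

The body $P$ of a permeable prefix is unguarded.

For $a'$ fresh, say that $P$ is

* *I-respectful at $a$* if $\nu a(a'\leadsto a\mid P)\approx P\{a'/a\}$;
* *O-respectful at $a$* if $\nu a(a\leadsto a'\mid P)\approx P\{a'/a\}$.

We say that $P$ *fits*

* $p(x,q)$ if it is O-respectful at $x$ and I-respectful at $q$;
* $\bar p(x,q)$ if it is I-respectful at $x$ and O-respectful at $q$;
* $\bar x(q)$ if it is O-respectful at $q$.

**Definition.** The processes $a\leadsto b$ form a *wire system* if the following hold.

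* **(W1)** The free names of $a\leadsto b$ are $a$, used only for input, and $b$, used only for output. The variable wire $x\leadsto y$ is a server $!x(p).P$ with $x$ not free in $P$.
* **(W2)** $\nu b(a\leadsto b\mid b\leadsto a')\approx a\leadsto a'$.
* **(W3)** Suppose $P$ fits $\pi$ and the subject $a$ of $\pi$ is not free in $P$. Then $\pi{:}P$ is I-respectful at $a$ if $\pi$ is an input, and O-respectful at $a$ if $\pi$ is an output.
* **(W4)** If $P$ is I-respectful at $p$ and $x$ is not free in $P$, then $!x(p).P$ is I-respectful at $x$.

Definition 4.1 of [SS] states these laws with the finer *expansion* preorder in place of $\approx$, and also forbids initial τ-steps. The side condition on $x$ in (W1) is implicit there, since the replication laws are applied to $x\leadsto y$.

Every family of wires in the sense of [SS] is a wire system. Only the premises of (W3) and (W4) need comment. If $P$ is respectful up to $\approx$, compose it with the relevant wires. The result is bisimilar to $P$, and by transitivity it is respectful up to expansion. Apply the law of [SS] to this process and use (F1).

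The encoding of [SS] is

$$\begin{aligned}
[\![x]\!]p&=\bar x(q){:}\,p\leadsto q,\\
[\![\lambda x.M]\!]p&=p(x,q){:}[\![M]\!]q,\\
[\![MN]\!]p&=\nu q\big([\![M]\!]q\mid \bar q(x,s){:}(!x(r).[\![N]\!]r\mid p\leadsto s)\big).
\end{aligned}$$

For terms, $M\approx N$ means $[\![M]\!]p\approx[\![N]\!]p$, and likewise for $\simeq$ and $\sqsubseteq$.

The three systems of [SS] all have $x\leadsto y=\;!x(r).[\![y]\!]r$. Their location wires are defined recursively:

$$\begin{aligned}
\text{O-I:}\quad p\leadsto q&=\bar q(x,s).\,p(y,r){:}(r\leadsto s\mid x\leadsto y),\\
\text{I-O:}\quad p\leadsto q&=p(y,r).\,\bar q(x,s){:}(r\leadsto s\mid x\leadsto y),\\
\text{P:}\quad p\leadsto q&=p(y,r){:}\,\bar q(x,s){:}(r\leadsto s\mid x\leadsto y).
\end{aligned}$$

They satisfy the axioms by [SS, §6]. We do not use the full abstraction theorems of [SS].

### 2.3 Tree relations

The *order* of $M$ is
$$\operatorname{ord}M=\sup\{k: M=_\beta\lambda x_1\dots x_k.M'\text{ for some }M'\}.$$
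Solvable terms $M,N$ are *aligned* if their head normal forms are

$$\lambda x_1\dots x_m.\,yM_1\dots M_n\quad\text{and}\quad\lambda x_1\dots x_{m'}.\,yN_1\dots N_{n'},\qquad n-m=n'-m'. \tag{1}$$

Their *argument pairs* are the pairs of corresponding arguments after the shorter form has been η-expanded to $\max(m,m')$ abstractions.

Each row below defines the largest relation $R$ such that $M\,R\,N$ implies one of two alternatives. Either the unsolvable clause holds, or $M,N$ are aligned, the constraint holds, and all their argument pairs lie in $R$.

| Relation | Unsolvable clause | Constraint |
|---|---|---|
| $\mathcal L$ | both unsolvable, of equal order | $m=m'$ |
| $\mathcal B$ | both unsolvable | $m=m'$ |
| $\mathcal H^*$ | both unsolvable | none |
| $\le_{\mathcal L}$ | $M$ unsolvable and $\operatorname{ord}M\le\operatorname{ord}N$ | $m\le m'$ |
| $\le_{\mathcal B}$ | $M$ unsolvable | $m\le m'$ |
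| $\le_*$ | $M$ unsolvable | none |

The first three rows are the usual coinductive presentations of the tree equalities [Las; SS, §2]. The last three are the lazy Plotkin–Scott–Engeler order [BL] and the orders of the models $P\omega$ and $D_\infty$ [Hyl; Bar, Ch. 19]. The proofs use only the table.

### 2.4 The theorems

Let $i_n(p)$ be the trace $p(x_1,p_1)\,p_1(x_2,p_2)\cdots p_{n-1}(x_n,p_n)$, and let $o_n(p)$ be the corresponding trace of outputs. The *capacity* of a wire system is

$$c=\sup\{n: i_n(p)\text{ is a trace of }p\leadsto q\}\in\mathbb N\cup\{\infty\}.$$

**Theorem A (trichotomy).** Take any wire system, and let $\asymp$ be $\approx$ or $\simeq$. On λ-terms, $\asymp$ is exactly

1. $\mathcal L$, if $c<\infty$;
2. $\mathcal B$, if $c=\infty$ and $w\not\asymp\lambda x.wx$;
3. $\mathcal H^*$, if $w\asymp\lambda x.wx$. This condition forces $c=\infty$.

In particular, a wire that validates η also validates infinite η. No wire induces Berarducci tree equality. No wire induces a theory strictly between $\mathcal B$ and $\mathcal H^*$, such as $\mathcal B\eta$ or Morris's theory $\mathcal H^+$ of Böhm trees up to finite η-expansions (see [IMP]).

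**Theorem B (preorders).** On λ-terms, $\sqsubseteq$ is $\le_{\mathcal L}$ for the O-I wires, $\le_{\mathcal B}$ for the I-O wires, and $\le_*$ for the P wires.

**Theorem C (new wires).** For every $k\in\mathbb N$ there is a wire system of capacity $k$.

The systems of Theorem C are verified against (W1)–(W4). I do not claim that they satisfy the expansion form of these laws.

In §§3–6 we fix an arbitrary wire system.

## 3. Basic properties

**Lemma 1.** Suppose $P$ fits $\pi$ and does not use the subject of $\pi$ in the opposite direction.

(a) Firing $\pi$ in $\pi{:}P$ gives a process bisimilar to $P$.

(b) Deleting the action of this prefix from a trace of $\pi{:}P$, if it occurs, leaves a trace of $P$.

(c) Suppose every nonempty trace of $P$ starts at a name bound by $\pi$. Then every nonempty trace of $\pi{:}P$ starts with $\pi$, which stays enabled until it fires. Up to $\approx$, the states that $\pi{:}P$ reaches by $\pi\sigma$ are those that $P$ reaches by $\sigma$.

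*Proof.* Part (a) follows from the definition of fitting. For (b), a run that does not fire $\pi$ is a run of $P$. If the run does fire $\pi$, use (F4) and (a). In (c), the names bound by $\pi$ are restricted around $P$, so only τ-steps can precede $\pi$. Apply (F4) and (a) again. ∎

We extend the term syntax with a constant $\bot$ and a constructor $\checkmark M$:

$$[\![\bot]\!]p=\nu q\,(p\leadsto q),\qquad [\![\checkmark M]\!]p=\nu q\,(p\leadsto q\mid\bar t(r).[\![M]\!]q).$$

Here $t$ is a reserved name that is not a λ-variable, and $r$ is unused. An output at $t$ is a *tick*. The idea of counting steps with ticks comes from Sands [Sands]. We write $\lambda^k.M$ for $M$ under $k$ dummy abstractions.

The next lemma adapts [SS, §4] to our axioms and to the extended terms.

**Lemma 2.** For extended terms:

(a) $[\![M]\!]p$ is I-respectful at $p$ and O-respectful at every λ-variable.

(b) $M=_\beta N$ implies $M\approx N$.

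(c) $\bot\sqsubseteq M$.

*Proof.* (a) Induct on $M$. Consider $p$ first. For an abstraction, use (W3) and the induction hypothesis. In every other case $p$ occurs only as the input end of one unguarded wire, so (W2) applies.

Now consider a variable $x$. If $M=x$, use (W3). Otherwise $x\leadsto x'$ is a private server, which (F3) distributes to the immediate subterms or discards.

(b) For $x$ not free in $N$, induction on $M$ using (F3) gives
$$\nu x([\![M]\!]p\mid !x(r).[\![N]\!]r)\approx[\![M\{N/x\}]\!]p.$$
In the case $M=x$, the call leaves two wires in front of $[\![N]\!]$, and (a) absorbs them.

In $[\![(\lambda x.M)N]\!]p$, perform the communication at $q$ by (F2) and absorb the wires by (a). The result is the left side of the displayed equation. Conclude by (F1).

(c) Every trace of $\nu q(p\leadsto q)$ is a trace of $\nu q(p\leadsto q\mid[\![M]\!]q)\approx[\![M]\!]p$. ∎

Consequently $\approx$, $\simeq$ and $\sqsubseteq$ on terms are closed under contexts, β-conversion and substitution.

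Define the *stack* of a list of arguments by

$$S_\varepsilon(q,p)=p\leadsto q,\qquad S_{N\vec N}(q,p)=\bar q(x,s){:}\big(!x(r).[\![N]\!]r\mid S_{\vec N}(s,p)\big).$$

**Lemma 3.** The stack $S=S_{\vec N}(q,p)$ is O-respectful at $q$, and the body of each of its permeable prefixes fits that prefix. Moreover,

$$\begin{aligned}
[\![L\vec N]\!]p&\approx\nu q([\![L]\!]q\mid S), &\qquad \nu q\,S&\approx[\![\bot]\!]p,\\
[\![y\vec N]\!]p&\approx\bar y(q){:}S, & [\![(\checkmark L)\vec N]\!]p&\approx\nu q(\bar t(r).[\![L]\!]q\mid S).
\end{aligned}$$

*Proof.* Respectfulness and fitting follow by induction on $\vec N$ from (W2)–(W4) and Lemma 2(a).

For the empty list, the first equation is Lemma 2(a). For the list $N\vec N$, apply the induction hypothesis to $(LN)\vec N$ and absorb the wire of the application $LN$ into $S_{\vec N}$.

In $\nu q\,S_{N\vec N}$ the first prefix cannot fire, so the server for $N$ is unused. Removing both leaves $\nu s\,S_{\vec N}(s,p)$. The second equation follows by induction.

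The last two equations follow from the first by absorbing one wire into $S$. ∎

Write $\Lambda_{\vec x}[\cdot]$ for the context $p(x_1,p_1){:}\cdots p_{m-1}(x_m,p_m){:}[\cdot]$. Put $p'=p_m$, or $p'=p$ if $\vec x$ is empty. Then $[\![\lambda\vec x.M]\!]p=\Lambda_{\vec x}[\,[\![M]\!]p'\,]$, and the hole is unguarded.

## 4. Unsolvable terms

Call a term $M$ *passive* if every trace of $[\![M]\!]p$ has the form $i_n(p)$. For passive $M$, define

* $\mathrm{hi}(M)$, the supremum of the lengths of its traces;
* $\mathrm{lo}(M)$, the least length of a trace leading to a dead state, or $\infty$ if there is none.

Both are invariant under $\approx$, and $\mathrm{lo}\le\mathrm{hi}$.

Let $U_0(p)=0$, $U_{h+1}(p)=p(x,q).U_h(q)$ and $U_\infty(p)=p(x,q).U_\infty(q)$. Then

$$\mathrm{lo}(M)=\mathrm{hi}(M)=h\quad\Longrightarrow\quad[\![M]\!]p\approx U_h(p). \tag{2}$$

Indeed, relating every state reached by $i_j(p)$ to $U_{h-j}(p_j)$ gives a weak bisimulation.

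**Lemma 4.** If $M$ is passive, then so is $\lambda x.M$, and both $\mathrm{lo}$ and $\mathrm{hi}$ increase by one. The term $\bot$ is passive and $\mathrm{hi}(\bot)=c$.

*Proof.* The first statement is Lemma 1(c).

The encoding of $\lambda^n.\bot$ has its location as its only free name. So Lemma 1(c) and induction show that its traces of length at most $n$ have the form $i_j(p)$. Since $\bot\sqsubseteq\lambda^n.\bot$ for every $n$, the term $\bot$ is passive. Then $\mathrm{hi}(\bot)=c$ by the definition of $c$. ∎

A nondeterministic wire could conceivably stop before exhausting its capacity. The next lemma rules this out when the capacity is finite.

**Lemma 5.** If $c<\infty$ and $M$ is passive, then $\mathrm{lo}(M)\ge c$.

*Proof.* **Step 1: $o_c(q)$ is a trace of $p\leadsto q$.** Suppose not, and let $d<c$ be the largest number such that $o_d(q)$ is a trace of $p\leadsto q$. Define
$$Y_0(q)=\nu p(p\leadsto q),\qquad Y_{j+1}(q)=\bar q(x,s){:}\big(!x(r).[\![\bot]\!]r\mid Y_j(s)\big).$$
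By (W2)–(W4), each $Y_j(q)$ is O-respectful at $q$. By Lemma 1(c), it has the trace $o_n(q)$ exactly when $n\le j+d$. Put $Y=Y_{c-d}$.

The process $\nu q(p\leadsto q\mid[\![\lambda x.\bot]\!]q)\approx[\![\lambda x.\bot]\!]p$ has the trace $i_{c+1}(p)$. Since $\lambda x.\bot$ is passive, in such a run the wire performs an interleaving of $i_{c+1}(p)$ and some $o_n(q)$. Stop the wire's run as soon as it has made $c+1$ inputs or $c+1$ outputs.

* Suppose it has made $c+1$ inputs. It has made at most $c$ outputs, and $[\![\bot]\!]q$ can receive them. Hence $\nu q(p\leadsto q\mid[\![\bot]\!]q)\approx[\![\bot]\!]p$ has the trace $i_{c+1}(p)$. This is impossible.
* Suppose it has made $c+1$ outputs. It has made at most $c$ inputs, and $Y(p)$ can supply them. Hence $\nu p(Y(p)\mid p\leadsto q)\approx Y(q)$ has the trace $o_{c+1}(q)$. This is also impossible.

**Step 2.** Suppose $k=\mathrm{lo}(M)<c$, and let $Z=\lambda^{c-k}.M$. By Lemma 4, $[\![Z]\!]q$ reaches a dead state $Z'$ by $i_c(q)$. By Step 1, $p\leadsto q$ reaches some $W'$ by $o_c(q)$. Therefore
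$$[\![Z]\!]p\approx\nu q(p\leadsto q\mid[\![Z]\!]q)\Longrightarrow R:=\nu\tilde a(W'\mid Z').$$

Since $Z'$ is dead, every trace of $R$ is a trace of $\nu\tilde a\,W'$. Since $[\![\bot]\!]q$ can also perform $i_c(q)$, every such trace is a trace of $\nu q(p\leadsto q\mid[\![\bot]\!]q)\approx[\![\bot]\!]p$. So the traces of $R$ have length at most $c$.

On the other hand, $R$ is bisimilar to a state that $[\![Z]\!]p$ reaches by τ-steps. Since $Z$ is an abstraction, this state still contains the unfired input at $p$. Firing it releases a fresh location wire, which can make $c$ further inputs on its own. This gives a trace of length $c+1$, a contradiction. ∎

Our laws do not control the number of τ-steps, so we cannot induct on that number. They do preserve the number of ticks, because ticks are visible. For ordinary terms define
$$x^\bullet=x,\qquad(MN)^\bullet=M^\bullet N^\bullet,\qquad(\lambda x.M)^\bullet=\lambda x.\checkmark M^\bullet.$$
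This translation commutes with substitution. Induction on $M$, using (F3) and Lemma 2(a), gives

$$\nu t\big(!t(r).0\mid[\![M^\bullet]\!]p\big)\approx[\![M]\!]p. \tag{3}$$

**Lemma 6.** Let $M$ be an ordinary unsolvable term, let $n=\operatorname{ord}(\lambda\vec x.M)$, and suppose $[\![\lambda\vec x.M^\bullet]\!]p\overset{\sigma}{\Longrightarrow}Q$.

(a) With its ticks deleted, $\sigma$ is a trace of $[\![\lambda^k.\bot]\!]p$ for some finite $k\le n$.

(b) If $n=0$ and $c=\infty$, then $Q$ has a trace containing an action other than a tick.

*Proof.* Induct on the number of ticks in $\sigma$, for all $M$ and $\vec x$ at once. Being unsolvable, $M$ has one of two forms.

* If $M=\lambda y.L$, let $\vec z=\vec x\,y$ and let $\vec N$ be empty.
* If $M=(\lambda y.M_0)N_0\vec N$, let $\vec z=\vec x$ and $L=M_0\{N_0/y\}$.

In both cases $L\vec N$ is unsolvable, and
$$\lambda\vec x.M=_\beta\lambda\vec z.L\vec N,\qquad \lambda\vec x.M^\bullet=_\beta\lambda\vec z.(\checkmark L^\bullet)\vec N^\bullet.$$
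Put $S=S_{\vec N^\bullet}(q,p')$. By Lemmas 2 and 3,
$$[\![\lambda\vec x.M^\bullet]\!]p\approx\Lambda_{\vec z}\big[\nu q(\bar t(r).[\![L^\bullet]\!]q\mid S)\big].$$
Choose a run of the right side with trace $\sigma$ that ends in some $Q_1\approx Q$.

*Case 1: the displayed tick fires.* It fires visibly, because nothing inputs at $t$. By (F4) we may fire it first. By Lemma 3, the resulting process is bisimilar to $[\![\lambda\vec z.(L\vec N)^\bullet]\!]p$. The remaining run has one tick fewer, so the induction hypothesis gives (a) and (b).

*Case 2: the displayed tick does not fire.* Then $\sigma$ is a trace of $\Lambda_{\vec z}[\nu q\,S]\approx[\![\lambda\vec z.\bot]\!]p$. Since $|\vec z|\le n$, this proves (a).

For (b), $\vec z$ is empty and $\sigma=i_j(p)$ for some $j$. Moreover,
$$Q_1\equiv\nu q(\bar t(r).[\![L^\bullet]\!]q\mid S')\quad\text{with}\quad S\overset{\sigma}{\Longrightarrow}S'.$$
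Let $Z=\lambda^{|\vec N|+j+1}.\bot$. Then $\nu q([\![Z]\!]q\mid S)\approx[\![\lambda^{j+1}.\bot]\!]p$. By Lemma 4, this process cannot be dead after $j$ inputs. Hence $\nu q([\![Z]\!]q\mid S')$ has a trace consisting of one input.

Since $Z$ is passive and $c=\infty$, we have $Z\sqsubseteq\bot\sqsubseteq L^\bullet$. So $\nu q([\![L^\bullet]\!]q\mid S')$ has the same trace. Thus $Q_1$, and hence $Q$, can perform a tick followed by an input. ∎

**Proposition 7.** If $M$ is unsolvable, then $[\![M]\!]p\approx U_{\operatorname{ord}M+c}(p)$.

*Proof.* By (3), Lemma 6(a) and Lemma 4, every unsolvable $M$ is passive and satisfies $\mathrm{hi}(M)\le\operatorname{ord}M+c$. By (2), it remains to show $\mathrm{lo}(M)\ge\operatorname{ord}M+c$.

For order $0$, this is Lemma 5 when $c<\infty$. When $c=\infty$, it follows from Lemma 6(b) and (3).

For finite order $n$, we have $M=_\beta\lambda x_1\dots x_n.M_0$ with $M_0$ unsolvable of order $0$. Apply Lemma 4.

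For infinite order, for every $k$ the term $M$ is β-equal to $k$ abstractions over an unsolvable term. So $\mathrm{lo}(M)\ge k$ for every $k$. ∎

## 5. A coinduction principle

We first show that reaching a deep argument requires many *visible* actions, however many internal steps the wires take.

Fix a variable $z$. Let $\delta(P)$ be the least length of a trace $\sigma$ such that $\sigma\,\bar z(r)$ is a trace of $P$, or $\infty$ if there is none. This number is invariant under $\approx$. Write $\delta(M)$ for $\delta([\![M]\!]p)$.

**Lemma 8.** If $z\notin\{\vec x,y\}$, then $\delta(\lambda\vec x.yM_1\dots M_n)\ge1+\min_i\delta(M_i)$.

*Proof.* By Lemmas 1(b) and 3,
$$\delta(\lambda\vec x.y\vec M)\ge\delta(S_{\vec M}),\qquad \delta(S_{N\vec N})\ge\delta\big(!x(r).[\![N]\!]r\mid S_{\vec N}\big).$$
In the last process, the server, the copies of $[\![N]\!]$ it creates, and $S_{\vec N}$ share only λ-variables. They use these only for output, and every name they later exchange with the environment is fresh. So they never communicate with one another.

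Creating a copy costs one visible input at $x$. Hence
$$\delta(S_{N\vec N})\ge\min\big(1+\delta(N),\,\delta(S_{\vec N})\big).$$
Finally $\delta(S_\varepsilon)=\infty$, and the claim follows by induction on the list. ∎

**Proposition 9.** Let $\lhd$ be $\approx$, $\simeq$ or $\sqsubseteq$. Let $R$ be a relation on λ-terms such that every $(M,N)\in R$ satisfies one of the following.

(i) $M\lhd N$.

(ii) $M\lhd\lambda\vec x.yM_1\dots M_n$ and $\lambda\vec x.yN_1\dots N_n\lhd N$, where $M_i\,R\,N_i$ for all $i$. The two displayed terms have no free variables beyond those of $M$ and $N$.

Then $R\subseteq{\lhd}$.

*Proof.* We follow the unfolding argument for unique solutions of equations [DHS], with Lemma 8 replacing its hypothesis on divergence.

For each $(M,N)\in R$, introduce a hole $X_{M,N}$ and fix an applicable clause. To *unfold* the hole is to replace it by $M$ in case (i), and by $\lambda\vec x.yX_{M_1,N_1}\dots X_{M_n,N_n}$ in case (ii).

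Encode a hole as a process variable that has no transitions. Its parameters are the free variables of $M,N$ and a location. For a process expression $D$ with holes, write

* $D^+$ for the result of unfolding every hole once;
* $D[1]$ and $D[2]$ for the results of filling every $X_{M,N}$ with the encoding of $M$ and of $N$, respectively.

By (F1),
$$D[1]\lhd D^+[1],\qquad D^+[2]\lhd D[2]. \tag{4}$$
Transitions of $D$ persist under filling and unfolding. Conversely, if every hole of $D$ lies under an ordinary or replicated prefix, then every transition of a filling of $D$ comes from a transition of $D$.

Fix $(M,N)\in R$. Let $D_0$ be the encoding of $X_{M,N}$ at $p$, and let $D_{k+1}=D_k^+$.

**Claim.** If $D_k\overset{\sigma}{\Longrightarrow}D$ and $|\sigma|<k$, then every hole of $D$ is guarded.

To see this, fill all holes of $D_k$ with the encoding of a fresh variable $z$. The result encodes a λ-term, and it has $\delta\ge k$ by Lemma 8 and induction on $k$. An unguarded hole in $D$ would allow an output at $z$ immediately after $\sigma$. This proves the claim.

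*The cases $\sqsubseteq$ and $\simeq$.* Let $\sigma$ be a trace of $[\![M]\!]p=D_0[1]$, and choose $k>|\sigma|$. By (4), $\sigma$ is a trace of $D_k[1]$. By the claim, applied step by step, it is a trace of $D_k$. Hence it is a trace of $D_k[2]$, and by (4) of $[\![N]\!]p$. For $\simeq$, argue in both directions.

*The case $\approx$.* Relate $P$ to $Q$ if $P\approx D[1]$ and $Q\approx D[2]$ for some $D$, $k$ and $\sigma$ with $D_k\overset{\sigma}{\Longrightarrow}D$. This relates $[\![M]\!]p$ to $[\![N]\!]p$. By (4) we may replace $(k,D)$ by $(k+1,D^+)$, so we may assume $k\ge|\sigma|+2$.

Suppose $P$ makes a transition to $P'$. Then $D[1]$ matches it by a run with at most one visible action. By the claim, applied step by step, this run comes from a run of $D$ to some $D'$, and $P'\approx D'[1]$. The same run takes $D[2]$ to $D'[2]$. So $Q$ can match it, reaching some $Q'\approx D'[2]$, and $P'$ is related to $Q'$.

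Transitions of $Q$ are treated symmetrically. The relation is therefore a weak bisimulation. ∎

## 6. Separation

In this section $\lhd$ is any of $\approx$, $\simeq$, $\sqsubseteq$.

A process context can treat the first call to a variable differently from later calls. Resource-sensitive contexts play a similar role in [BL].

**Lemma 10.** Suppose $\lambda\vec x.y\vec M\lhd\lambda\vec x'.y\vec N$, where both head occurrences of $y$ are free. Then $\lambda\vec x.z\vec M\lhd\lambda\vec x'.z\vec N$ for fresh $z$.

*Proof.* Take $y'$ fresh, and put
$$A=(y\leadsto y'\mid[\![z]\!]s),\qquad C=\nu y\big([\cdot]\mid y(s).A\big).$$
It suffices to show
$$C\big[[\![\lambda\vec x.y\vec M]\!]p\big]\approx[\![\lambda\vec x.z\,\vec M\{y'/y\}]\!]p,$$
for we can then apply $C$ to both sides of the hypothesis and rename $y'$ to $y$.

Let $S=S_{\vec M}(q,p')$. By Lemma 3, the left side is bisimilar to $C[\Lambda_{\vec x}[\bar y(q){:}S]]$. Up to $\equiv$, this process is
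$$\nu y,\tilde a\,\big(\bar y(s).(q\leadsto s)\mid y(s).A\mid T\big),\qquad\text{where }\ \nu\tilde a\,T\equiv\Lambda_{\vec x}[\nu q\,S].$$
By Lemma 3, $\nu\tilde a\,T\approx[\![\lambda\vec x.\bot]\!]p$, so $\nu\tilde a\,T$ never acts on $y$. The displayed communication at $y$ therefore has no competitor for as long as it is pending.

Consider the pairs
$$\nu y,\tilde a\,\big(\bar y(s).(q\leadsto s)\mid y(s).A\mid T'\big)\quad\text{and}\quad\nu y,\tilde a,s\,\big(q\leadsto s\mid A\mid T'\big),$$
where $\nu\tilde a\,T'$ is reachable from $\nu\tilde a\,T$. Together with the identity, they form a weak bisimulation. A move on the left is either the communication or a move of $T'$. A move on the right is matched by communicating first.

We may thus perform the communication. After absorbing $q\leadsto s$ into $[\![z]\!]s$, Lemma 3 gives $\nu y(y\leadsto y'\mid[\![\lambda\vec x.z\vec M]\!]p)$. Lemma 2(a) finishes the proof. ∎

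**Proposition 11.** Suppose $M\lhd N$ and $M$ is solvable.

(a) $N$ is solvable, $M$ and $N$ are aligned as in (1), and all their argument pairs lie in $\lhd$.

(b) Suppose $k=|m-m'|>0$, and let $w$ be fresh. There is a term $E=\lambda u_1\dots u_k.wL_1\dots L_k$ such that $w\lhd E$ if $m<m'$, and $E\lhd w$ if $m>m'$.

*Proof.* Suppose $y\vec A\lhd B$. The encoding of $y\vec A$ can output at $y$, so $B$ is solvable by Proposition 7. If moreover $B=y'\vec B$, then $y=y'$. Otherwise, substituting $\Omega$ for $y'$ would make only the right side unsolvable.

(a) Apply the first observation to $Mx_1\dots x_m\lhd Nx_1\dots x_m$. It shows that $N$ is solvable.

Now apply $M$ and $N$ to $x_1,\dots,x_{\max(m,m')}$. By the second observation the two results have the same head, say $y\vec A\lhd y\vec B$.

Let $a=|\vec A|$, $b=|\vec B|$ and $e=\max(a,b)+1$. Substitute $\lambda u_1\dots u_e.u_e$ for $y$, and apply both sides to fresh variables $v_1,\dots,v_e$. The heads become $v_{e-a}$ and $v_{e-b}$, so $a=b$. Thus $M$ and $N$ are aligned, and their argument pairs are the $(A_i,B_i)$.

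By Lemma 10, $z\vec A\lhd z\vec B$ for fresh $z$. Substituting the $i$-th projection for $z$ gives $A_i\lhd B_i$.

(b) Apply $M$ and $N$ only to $x_1,\dots,x_{\min(m,m')}$. The common head $y$ is then free on both sides. Replace it by a fresh $z$ using Lemma 10, and substitute $\lambda^{\min(n,n')}.w$ for $z$. The side with fewer abstractions reduces to $w$, and the other reduces to a term of the form $E$. ∎

## 7. Proofs of Theorems A and B

### Proof of Theorem A

By Proposition 11, $\asymp$ never relates a solvable term to an unsolvable one. By Proposition 7, unsolvable terms satisfy
$$M\asymp N\iff\operatorname{ord}M+c=\operatorname{ord}N+c. \tag{5}$$

**Suppose $w\asymp\lambda x.wx$.** By substitution, every instance of η holds. In particular $\Omega\asymp\lambda x.\Omega x$, so (5) gives $c=\infty$.

By Proposition 11(a), $\asymp$ satisfies the clauses defining $\mathcal H^*$, so ${\asymp}\subseteq\mathcal H^*$.

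Conversely, apply Proposition 9 to $R=\mathcal H^*$. Unsolvable pairs satisfy (i) by (5). Aligned pairs satisfy (ii) after η-expanding the shorter head normal form. Hence ${\asymp}=\mathcal H^*$.

**Suppose $w\not\asymp\lambda x.wx$.** Let $\mathcal T=\mathcal L$ if $c<\infty$, and $\mathcal T=\mathcal B$ if $c=\infty$.

Let $M\asymp N$ be solvable. If $m\ne m'$, Proposition 11(b) gives $w\asymp E$ for an abstraction $E$. Then
$$\lambda x.wx\asymp\lambda x.Ex=_\beta E\asymp w,$$
a contradiction. So $m=m'$. With (5) and Proposition 11(a), this shows that $\asymp$ satisfies the clauses defining $\mathcal T$.

Conversely, apply Proposition 9 to $R=\mathcal T$. Unsolvable pairs satisfy (i) by (5), and solvable pairs satisfy (ii) by Lemma 2(b). Hence ${\asymp}=\mathcal T$. ∎

### Proof of Theorem B

The O-I wire begins with an output, so its capacity is $0$. In the I-O and P wires, each input along $i_n(p)$ exposes a new wire ready for the next input, so their capacity is $\infty$. We establish two facts.

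**Fact 1.** *In all three systems $w\sqsubseteq\lambda y.wy$. For P, $w\approx\lambda y.wy$.*

Let $G=p(y,r){:}\bar q(x,s){:}(r\leadsto s\mid x\leadsto y)$. Its two permeable prefixes commute up to $\equiv$. By Lemma 3, $[\![\lambda y.wy]\!]p\approx\bar w(q){:}G$, whereas $[\![w]\!]p=\bar w(q){:}\,p\leadsto q$.

For P, the wire $p\leadsto q$ is $G$. In the other two systems the wire has the form $\pi.B$, where $G\equiv\pi{:}B$ and $B$ fits $\pi$ by (W2). Lemma 1(a) gives $\pi.B\sqsubseteq\pi{:}B$.

**Fact 2.** *For O-I and I-O, no term $E=\lambda u_1\dots u_k.wL_1\dots L_k$ with $k\ge1$ satisfies $E\sqsubseteq w$.*

For O-I, substitute $\Omega$ for $w$. Proposition 7 would give $U_k\sqsubseteq U_0$, which is false.

For I-O, Lemmas 3 and 1(a) show that $[\![E]\!]p$ has the trace $\bar w(q)\,\bar q(x,s)$. If $[\![w]\!]p$ had this trace, then $\bar q(x,s)$ would be a trace of $p\leadsto q$ by Lemma 1(b). But that wire begins with an input.

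**Trace inclusion implies the tree order.** Let $M\sqsubseteq N$. If $M$ is solvable, Proposition 11 and Fact 2 give the required clause of the table.

If $M$ is unsolvable, only O-I requires an argument: we must show $\operatorname{ord}M\le\operatorname{ord}N$. For unsolvable $N$, this is Proposition 7. Otherwise let $N$ have head normal form $\lambda x_1\dots x_m.y\vec N$, and suppose $m<\operatorname{ord}M$. Apply both terms to $x_1,\dots,x_m$ and substitute $\Omega$ for $y$. This puts an unsolvable of positive order below one of order $0$, contradicting Proposition 7.

**The tree order implies trace inclusion.** Apply Proposition 9 to the tree order. Aligned pairs satisfy (ii) by Fact 1, since for O-I and I-O only the left term needs to be η-expanded.

Pairs with $M$ unsolvable satisfy (i), by Proposition 7. For I-O and P we have $M\simeq\bot\sqsubseteq N$. For O-I, the traces of $[\![M]\!]p$ are the $i_k(p)$ with $k\le\operatorname{ord}M$. These are traces of $[\![N]\!]p$, because $N$ is β-equal to a term with $k$ leading abstractions. ∎

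The three capacities and Facts 1 and 2 also place O-I, I-O and P in cases 1, 2 and 3 of Theorem A. This recovers the full abstraction theorems of [SS].

## 8. Proof of Theorem C

In this section $\leadsto$ and $\pi{:}P$ refer to the O-I system. Define
$$W_0(p,q)=p\leadsto q,\qquad W_{k+1}(p,q)=p(y,r){:}\,\bar q(x,s){:}\big(W_k(r,s)\mid x\leadsto y\big).$$
*System $k$* has location wire $W_k$ and the O-I variable wire. It satisfies (W1). Its permeable prefixes, written $\pi{:}_kP$, contain $W_k$, so we must compare them with those of O-I.

Write $(X;Y)(p,q)=\nu r(X(p,r)\mid Y(r,q))$ and $j^-=\max(j-1,0)$. Name the guarded parts of the O-I permeable prefixes:
$$\begin{aligned}
\mathrm{In}(r;y,s)&=r(y',s').(y\leadsto y'\mid s'\leadsto s),\\
\mathrm{Out}(r;x,s)&=\bar r(x',s').(x'\leadsto x\mid s\leadsto s').
\end{aligned}$$

**Step 1: composition.** Induction on $j$, using (W2) and (W3) for O-I, gives $W_0;W_j\approx W_j\approx W_j;W_0$. Next, for every $j\ge0$,

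$$\nu r\big(W_j(r',r)\mid\mathrm{In}(r;y,s)\big)\approx r'(y_0,s_0){:}\big(y\leadsto y_0\mid W_{j^-}(s_0,s)\big), \tag{6}$$

$$\nu r\big(\mathrm{Out}(r;x,s)\mid W_j(r,r')\big)\approx\overline{r'}(x_0,s_0){:}\big(x_0\leadsto x\mid W_{j^-}(s,s_0)\big). \tag{7}$$

In every case except (7) with $j=0$, the communication at $r$ is enabled. Perform it by (F2) and absorb the released O-I wires.

In (7) with $j=0$, both sides are bisimilar to $\mathrm{Out}(r';x,s)$. On the left, use (F5) to move $\mathrm{Out}(r;x,s)$ under the initial output of $W_0$, then apply (F2) and (W2). On the right, each of the two wires begins with a prefix on a restricted name. Move them under the output by (F5) and apply (W2).

For $i,j\ge1$, equation (6) gives
$$(W_i;W_j)(p,q)\approx p(y,r){:}\,\bar q(x,s){:}\big((W_{i-1};W_{j-1})(r,s)\mid x\leadsto y\big).$$
By induction, therefore,
$$W_i;W_j\approx W_{\max(i,j)}. \tag{8}$$
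This proves (W2) for system $k$. It also shows that a process respectful for $W_k$ is respectful for $W_j$ whenever $j\le k$.

**Step 2: exchanging guarded wires.** Let $r$ not occur in $\pi$, $\tilde a$ or $A$. We claim that each of the processes
$$\nu r\big(\pi.\nu\tilde a(A\mid W_j(r',r))\mid W_k(r,q)\big),\qquad \nu r\big(W_k(p,r)\mid\pi.\nu\tilde a(A\mid W_j(r,r'))\big)$$
is the same up to $\approx$ for $j=k$ as for $j=0$. The name $r'$ may be bound by $\pi$ or $\tilde a$.

Induct on $k$. The case $k=0$ is trivial. For $k\ge1$,
$$W_k(r,q)\equiv\nu y,s,x,s_1\big(\mathrm{In}(r;y,s)\mid W_{k-1}(s,s_1)\mid x\leadsto y\mid\mathrm{Out}(q;x,s_1)\big).$$
In the first process, move $\mathrm{In}(r;y,s)$ under $\pi$ by (F5) and apply (6). Inside a context independent of $j$, this leaves
$$\nu s\big(\pi.\nu\tilde a,y_0,s_0\,(A'\mid W_{j^-}(s_0,s))\mid W_{k-1}(s,s_1)\big),$$
where $A'=A\mid\mathrm{In}(r';y_0,s_0)\mid y\leadsto y_0$. The induction hypothesis applies. The second process is treated in the same way, using $\mathrm{Out}$ and (7).

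**Step 3: the remaining laws.** Suppose $P$ fits $\pi$ in system $k$. By (8), it also fits $\pi$ in O-I. Moreover, $P$ is bisimilar to its composition with $W_k$ at the location bound by $\pi$. Step 2 therefore gives
$$\pi{:}_kP\approx\pi{:}P.$$

For (W3) with a location as subject, compose $\pi{:}P$ with $W_k$ and apply (6) or (7). This renames the subject and places a variable wire and $W_{k^-}$ next to $P$. The process $P$ absorbs both.

For a variable as subject, (W3) is the O-I law. Likewise, (W4) follows from the O-I law and (8). So system $k$ is a wire system.

**Step 4: capacity.** Restricting $q$ blocks the output of $W_{k+1}(p,q)$ and leaves $x\leadsto y$ unused. Hence
$$\nu q\,W_{k+1}(p,q)\approx p(y,r){:}\,\nu s\,W_k(r,s).$$
By induction, $\nu q\,W_k(p,q)$ is bisimilar to the O-I encoding of $\lambda^k.\bot$. By Lemma 4, its longest trace is $i_k(p)$. So system $k$ has capacity $k$. ∎
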